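\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,esint}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\te}{\mathbf{t}}
\newcommand{\qe}{\mathbf{q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
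\newcommand{\tH}{\tilde H}
\newcommand{\tube}{\Gamma_t(\delta)}

\begin{document}
\title{Sharp Interface Limit for a Navier-Stokes/Allen-Cahn System:\\ The Exact Range of Mobilities and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation of the two-phase Navier-Stokes system with surface tension by a Navier-Stokes/Allen-Cahn system with interface thickness $\eps$ and mobility $m_\eps$, in two and three space dimensions and with different viscosities. For well-prepared data we prove that weak solutions converge, as long as the limit solution stays smooth, whenever $\eps^2\ll m_\eps\ll1$. This condition is also necessary, unless the area of the limit interface is constant in time. For $m_\eps=\eps^\beta$ we show that the error is exactly of order $\eps^{\min\{\beta,2-\beta\}}$, for all $\beta\in(0,2)$ in two dimensions and for $\beta\in(0,\frac{19}{10})$ in three dimensions. The proof uses a relative energy that is corrected by an explicit solenoidal field and by an integral of a nonlinear function of the order parameter.
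\end{abstract}

\section{Introduction and Main Result}

In a diffuse interface model the surface between two immiscible fluids is replaced by a layer of thickness proportional to $\eps>0$. The flow stretches and compresses this layer, so the model needs a mechanism that restores its shape. The strength of this mechanism is the mobility $m=m_\eps>0$, which has no counterpart in the classical sharp interface model. If it is too large, the interface is no longer transported by the fluid. If it is too small, the layer loses its shape and exerts the wrong capillary force. Our aim is to determine which mobilities give the classical model as $\eps\to0$, and how large the error is.

Let $\Omega\subseteq\R^d$, $d\in\{2,3\}$, be a bounded smooth domain and $T_0>0$. The diffuse interface model, which goes back to Liu and Shen \cite{LiuShen}, is
\begin{alignat}{2}
\partial_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps)&\quad&\text{in }\Omega\times(0,T_0),\label{NSAC1}\\
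\Div\ve_\eps&=0&&\text{in }\Omega\times(0,T_0),\\
\partial_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=m\big[\Delta c_\eps-\eps^{-2}f'(c_\eps)\big]&&\text{in }\Omega\times(0,T_0),\label{NSAC3}\\
(\ve_\eps,c_\eps)|_{\partial\Omega}=(0,-1),\qquad(\ve_\eps,c_\eps)|_{t=0}&=(\ve_{0,\eps},c_{0,\eps}).\label{NSAC4}
\end{alignat}
Here $D$ is the symmetric gradient, the viscosity $\nu$ is smooth and positive, and $f$ is smooth with
\[
f(\pm1)=f'(\pm1)=0,\qquad f''(\pm1)>0,\qquad f>0\text{ in }(-1,1).
\]
No symmetry of $\nu$ or $f$ is needed. On $[-1,1]$ we set $a=\sqrt{2f}$, $\psi(y)=\int_{-1}^ya$ and $\sigma=\psi(1)$. The optimal profile $\theta_0\colon\R\to(-1,1)$ solves $\theta_0'=a(\theta_0)$. We fix its translation by $\int_\R\rho\,\theta_0'(\rho)^2\,d\rho=0$.

The sharp interface model is
\begin{alignat}{2}
\partial_t\ve^\pm+\ve^\pm\cdot\nabla\ve^\pm-\nu^\pm\Delta\ve^\pm+\nabla p^\pm=0,\qquad\Div\ve^\pm&=0&\quad&\text{in }\Omega_t^\pm,\label{Lim1}\\
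\llbracket2\nu^\pm D\ve^\pm-p^\pm\mathbf I\rrbracket\no=-\sigma H\no,\qquad\llbracket\ve^\pm\rrbracket=0,\qquad V_{\Gamma_t}&=\no\cdot\ve^\pm&&\text{on }\Gamma_t,\label{Lim2}\\
\ve^-&=0&&\text{on }\partial\Omega\label{Lim3}
\end{alignat}
for $t\in[0,T_0]$. Here $\nu^\pm=\nu(\pm1)$, and the closed hypersurface $\Gamma_t=\partial\Omega_t^+\subseteq\Omega$ separates $\Omega$ into $\Omega_t^\pm$. Its normal $\no$ points into $\Omega_t^+$. The mean curvature $H$, the normal velocity $V_{\Gamma_t}$ and the jump $\llbracket\cdot\rrbracket$ refer to $\no$, and $|\Gamma_t|$ is the area. We call a solution smooth if $\Gamma_t$ evolves smoothly and $\ve^\pm,p^\pm$ are smooth up to the boundary; see \cite{PS} for the existence theory. We put $\ve=\ve^\pm$ and $\chi=\pm1$ in $\Omega_t^\pm$.

Let us recall what is known. For constant mobility the limit contains an additional mean curvature flow term. This case was treated in \cite{AbelsLiu,AbelsFei,HenselLiu} and, for $d=3$ and different viscosities, by Abels, Fei, Liu and Moser \cite{AFLM}; see also \cite{AbelsMumtaz,LiuTonegawa}. Convergence to \eqref{Lim1}--\eqref{Lim3} was first proved by Abels, Fei and Moser \cite{AFeM}, by matched asymptotic expansions, for $d=2$, $m=\sqrt\eps$ and small times. Abels, Fischer and Moser \cite{AFiM} used a relative entropy to treat $m=m_0\eps^\beta$, $\beta\in(0,2)$, on all of $[0,T_0]$ for $d=2,3$ and \emph{equal} viscosities. Their error bound is $m+\eps/\sqrt m$, which is at best $\eps^{2/3}$ and suggests the choice $m=\eps^{2/3}$. They remark that their argument can be pushed to $m\gtrsim\eps^2|\log\eps|^3$, and they expect convergence to fail for $m\lesssim\eps^2$. Negative results were known for a prescribed velocity and $\beta>2$ \cite{AbelsNon}, and in a radially symmetric setting for a related model \cite{AbelsLengeler}.

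To state our result, let $e_\eps=\frac\eps2|\nabla c_\eps|^2+\frac1\eps f(c_\eps)$ and
\[
\mathcal E_\eps(t)=\int_\Omega\tfrac12|\ve_\eps|^2+e_\eps\,dx,\qquad\mathcal E(t)=\int_\Omega\tfrac12|\ve|^2\,dx+\sigma|\Gamma_t|.
\]
Let $\vartheta$ be the smooth truncation of the signed distance $d_\Gamma$ fixed in Section~\ref{sec:coord}, and $\xi=\nabla\vartheta$. As in \cite{FLS,HenselLiu} we measure the interface error by the nonnegative functional
\begin{equation}\label{F}
F(t)=\int_\Omega e_\eps-\xi\cdot\nabla\psi(c_\eps)+\big(\psi(\chi)-\psi(c_\eps)\big)\vartheta\,dx.
\end{equation}
Finally, we set $E_0=\|\ve_{0,\eps}-\ve(0)\|_{L^2}^2+F(0)$ and
\[
\Err=\sup_{t\in[0,T_0]}\Big(\|\ve_\eps-\ve\|_{L^2(\Omega)}+\|c_\eps-\chi\|_{L^1(\Omega)}+F^{\frac12}\Big)+\|\nabla(\ve_\eps-\ve)\|_{L^2(0,T_0;L^1(\Omega))}.
\]

\begin{thm}\label{main}
Let $d\in\{2,3\}$, and let a smooth solution of \eqref{Lim1}--\eqref{Lim3} on $[0,T_0]$ be given. Let $\eps\in(0,1]$ and $m>0$, and let $(\ve_\eps,c_\eps)$ be a weak solution of \eqref{NSAC1}--\eqref{NSAC4} in the sense of Definition~\ref{weak}. Then, with constants independent of $\eps$, $m$ and $(\ve_\eps,c_\eps)$:
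\begin{enumerate}
\item[(a)] $\Err\le C\big(\sqrt{E_0}+m+\eps/\sqrt m\big)$.
\item[(b)] Let $\beta_2=2$ and $\beta_3=\frac{19}{10}$. If $m\ge\eps^{\beta_d}|\log\eps|^2$ and $E_0\le R\,(m+\eps^2/m)^2$, then
\[
\Err\le C_R\Big(m+\frac{\eps^2}m\Big).
\]
\item[(c)] If $t\mapsto|\Gamma_t|$ is not constant, then
\[
\|(\ve_\eps-\ve,c_\eps-\chi)\|_{L^1(\Omega\times(0,T_0))}+\big(\mathcal E_\eps(0)-\mathcal E(0)\big)_+\ge\frac1C\min\Big\{1,\,m+\frac{\eps^2}m\Big\}.
\]
\end{enumerate}
\end{thm}

The usual initial data are, with the cutoff $\eta$ of Section~\ref{sec:coord},
\begin{equation}\label{data}
\ve_{0,\eps}=\ve(0),\qquad c_{0,\eps}=\big[\eta(d_\Gamma)\theta_0(d_\Gamma/\eps)+(1-\eta(d_\Gamma))\chi\big]_{t=0}.
\end{equation}

\begin{cor}\label{cor}
Let the data be given by \eqref{data}, and let $|\Gamma_t|$ be non-constant.
\begin{enumerate}
\item[(i)] $(\ve_\eps,c_\eps)\to(\ve,\chi)$ in $L^1(\Omega\times(0,T_0))$ as $\eps\to0$ if and only if $m_\eps\to0$ and $m_\eps/\eps^2\to\infty$. In this case $\Err\to0$.
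\item[(ii)] If $m_\eps=m_0\eps^\beta$ with $m_0>0$ and $0<\beta<\beta_d$, then for small $\eps$
\[
C^{-1}\eps^{\min\{\beta,2-\beta\}}\le\Err\le C\eps^{\min\{\beta,2-\beta\}}.
\]
In particular $m_\eps=\eps$ gives an error of order $\eps$. No mobility gives a better order.
\end{enumerate}
\end{cor}

\begin{rem}
The initial data in \cite[Theorem 1.1]{AFeM} are, up to higher order terms, optimal profiles displaced by $O(\sqrt\eps)$, and they satisfy $E_0=O(\eps)$. Thus (b) extends the convergence shown there to all of $[0,T_0]$. We work in energy norms, however, and do not recover the approximation to arbitrary order in \cite{AFeM}. We also do not determine the exact rate in the window $\eps^2\ll m<\eps^{\beta_d}|\log\eps|^2$. There we prove convergence, with an error between the orders $\eps^2/m$ and $\eps/\sqrt m$ in the situation of Corollary~\ref{cor}.
\end{rem}

We now describe the proof and its sources. The relative energy is that of Fischer, Laux and Simon \cite{FLS} and Hensel and Liu \cite{HenselLiu}. We add three ingredients.

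First, for different viscosities $\nabla\ve$ jumps across $\Gamma_t$, and this jump has to be moved to the actual position of the layer. The idea of doing so by a compensating field built from a mollified height function is due to Fischer and Hensel \cite{FH}. In their sharp interface setting it leads to a bound of the form $E(t)\le CE(0)^{\exp(-Ct)}$, which would destroy our rates. We construct an explicit solenoidal field with bounded gradient by letting the mollification scale grow with the distance from the layer, as one does for regularized distances \cite{Lieberman}.

Second, one has to control the stretching of the layer. This term was identified in \cite{AFiM} and estimated there by the dissipation, using a graph approximation of a level set. We show that it \emph{equals} the chemical potential tested with an explicit function, up to an error of the size of the relative energy (Lemma~\ref{stretch}). No logarithm is lost.

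Third, the Allen-Cahn term dissipates energy at a rate of order $m+\eps^2/m$, whereas (b) requires the relative energy to be of the square of this size. We therefore need a lower bound for the dissipation with the exact leading constant (Proposition~\ref{diss}). It follows from the evolution of a weighted integral of a function of $c_\eps$, a device related to the energy-Casimir method \cite{HMRW}. Unlike \cite{AFiM}, we do not need to solve a perturbed limit problem.

Section~\ref{sec:prelim} contains the preliminaries. The approximate velocity is constructed in Section~\ref{sec:velocity}, and the chemical potential is analysed in Section~\ref{sec:mu}. The main result is proved in Section~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

From now on we write
\[
c=c_\eps,\qquad\mu=-\eps\Delta c+\tfrac1\eps f'(c),\qquad\lambda=\frac{\eps^2}m,\qquad L=|\log\eps|,\qquad\|g\|_*^2=\frac m\eps\int_\Omega g^2\,dx.
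\]
The scalar product of $\|\cdot\|_*$ is $(\cdot,\cdot)_*$. Note that $2\eps\le m+\lambda$. Constants $C$, also those in $O(\cdot)$, depend only on $\Omega,T_0,\nu,f$ and the limit solution. We use $(\nabla\we)_{ij}=\partial_jw_i$ and take the divergence of matrices row by row. The function $a$ is smooth on $[-1,1]$ and comparable to $1-y^2$, and $a'(1)<0<a'(-1)$. Hence $|f'|\le Ca$, and $\theta_0\mp1$ and its derivatives decay exponentially at $\pm\infty$.

\subsection{Coordinates}\label{sec:coord}

Let $\Sigma=\Gamma_0$, and let $X_0(\cdot,t)\colon\Sigma\to\Gamma_t$ be a smooth family of diffeomorphisms. For small $\delta\in(0,\frac13)$ and $I=(-\delta,\delta)$, the map $X(r,s,t)=X_0(s,t)+r\no$ is a diffeomorphism from $\bar I\times\Sigma$ onto the closure of the tubular neighbourhood $\tube$, which lies in $\Omega$. We identify functions of $x\in\tube$ with functions of $(r,s)$, and we extend functions on $\Gamma_t$ constantly in $r$. Then $r=d_\Gamma$, $\no=\nabla r$ and $dx=J\,dr\,ds$ with smooth $J>0$. The modulus of $\nabla_\tau=\nabla-\no\partial_r$ is comparable to that of $\nabla_s$. A dot denotes $\partial_t+\ve\cdot\nabla$.

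We fix $\zeta,\eta\in C_0^\infty(I)$ with values in $[0,1]$ such that $1-\zeta$ is comparable to $r^2$ on $I$ and $\eta=1$ on $[-\frac\delta2,\frac\delta2]$. We define
\[
\vartheta=\int_0^{d_\Gamma}\zeta(r)\,dr,\qquad\xi=\nabla\vartheta=\zeta(r)\no,\qquad\tH=\vartheta-\Delta\vartheta.
\]
Then $\tH=H$ on $\Gamma_t$. Let $\mathbf P=\mathbf I-\no\otimes\no$. By \eqref{Lim1}--\eqref{Lim2} the following quantities on $\Gamma_t$ do not depend on the sign:
\[
\kappa_0=\no\cdot D\ve^\pm\no=-\Div_{\Gamma_t}\ve,\qquad\te=2\nu^\pm\mathbf PD\ve^\pm\no,\qquad\mathbf Q=2\mathbf PD\ve^\pm\mathbf P-2\kappa_0\mathbf P.
\]
We put $\kappa=\eta(r)\kappa_0$, extended by zero. On $\Gamma_t$ we have $\dot r=0$ and, from both sides, $\partial_r\dot r=\kappa_0$. Therefore, in $\tube$,
\begin{gather}
\dot r=O(|r|),\qquad\nabla\dot\vartheta=\kappa\xi+O(|r|),\label{rdot}\\
2D\ve=\mathbf Q+2\kappa_0\mathbf I+\nu(\chi)^{-1}(\te\otimes\no+\no\otimes\te)+O(|r|).\label{Dv}
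\end{gather}
For solenoidal $\bphi\in H_0^1(\Omega)^d$, integration by parts in \eqref{Lim1} gives
\begin{equation}\label{limweak}
\int_\Omega\dot\ve\cdot\bphi+2\nu(\chi)D\ve:D\bphi\,dx=\sigma\int_{\Gamma_t}H\no\cdot\bphi=\int_\Omega\psi(\chi)\,\bphi\cdot\nabla\Delta\vartheta\,dx.
\end{equation}
We will use several times that $\Div(\Y_1\otimes\Y_2-\Y_2\otimes\Y_1)$ is solenoidal for Lipschitz fields $\Y_1,\Y_2$. For $\we\in H^1(\Omega)^d$ and $w^*(s)=\sup_{r\in I}|\we(r,s)|$ we have
\begin{equation}\label{trace}
\|w^*\|_{L^4(\Sigma)}\le C\|\we\|_{H^1},\qquad\Big\|\int_I|\we|\,dr\Big\|_{L^4(\Sigma)}\le C\|\we\|_{L^2}^{\frac12}\|\we\|_{H^1}^{\frac12}.
\end{equation}
The first bound follows from $(w^*)^4\le C\int_I|\we|^3(|\we|+|\partial_r\we|)\,dr$ and $H^1\hookrightarrow L^6$. The second is Ladyzhenskaya's inequality on $\Sigma$.

\subsection{Weak Solutions and the Relative Energy}

\begin{defn}\label{weak}
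A weak solution of \eqref{NSAC1}--\eqref{NSAC4} is a pair
\[
\ve_\eps\in C_w([0,T_0];L^2_\sigma)\cap L^2(0,T_0;H_0^1),\qquad c\in C_w([0,T_0];H^1)\cap L^2(0,T_0;H^2)
\]
with $|c|\le1$ that satisfies \eqref{NSAC1} in the sense of distributions for solenoidal test fields, \eqref{NSAC3} almost everywhere, \eqref{NSAC4}, and
\begin{equation}\label{energy}
\mathcal E_\eps(t)+\int_0^t\Big(\int_\Omega2\nu(c)|D\ve_\eps|^2\,dx+\|\mu\|_*^2\Big)\,dt'\le\mathcal E_\eps(0)\qquad\text{for all }t\in[0,T_0].
\end{equation}
\end{defn}

Here $L^2_\sigma$ is the closure in $L^2$ of the solenoidal test fields. For existence see \cite{JLL} and \cite[Remark 1.2]{AFiM}. Strong solutions with $|c_{0,\eps}|\le1$ are included. Equation \eqref{NSAC3} reads $\partial_tc+\ve_\eps\cdot\nabla c=-\frac m\eps\mu$, so $\partial_tc\in L^2(0,T_0;L^{3/2})$ and the chain rule applies to $c$. Since $\ve_\eps\otimes\ve_\eps$ and $\nabla c\otimes\nabla c$ belong to $L^{4/3}(0,T_0;L^2)$, we may test \eqref{NSAC1} on $[0,t]$ with any field in $H^1(0,T_0;L^2_\sigma)\cap L^4(0,T_0;H^1_0)$.

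In the rest of this section $t$ is fixed. Statements involving $\mu$ or time derivatives are always meant for almost every $t$. With
\[
\qe=\sqrt\eps\,\nabla c-\eps^{-\frac12}a(c)\xi,
\]
the integrand in \eqref{F} equals
\[
\ff=\tfrac12|\qe|^2+(1-|\xi|^2)\tfrac1\eps f(c)+|\psi(\chi)-\psi(c)|\,|\vartheta|.
\]
As $1-|\xi|^2$ is comparable to $\vartheta^2$, we obtain
\begin{equation}\label{coerc}
|\nabla\psi(c)|\le e_\eps,\quad\vartheta^2e_\eps\le C\ff\ \text{ in }\Omega,\qquad\eps|\nabla_\tau c|^2+\tfrac1\eps\big(\eps\partial_rc-a(c)\big)^2\le C\ff\ \text{ in }\tube.
\end{equation}
Integration by parts gives $|F-\int_\Omega e_\eps\,dx|\le C$. The inequality $(\int_I|g|)^2\le C\|g\|_\infty\int_I|rg|$ yields
\begin{equation}\label{L1}
\int_I|\psi(\chi)-\psi(c)|\,dr\le C\Big(\int_I\ff\,dr\Big)^{\frac12},\qquad\|\psi(\chi)-\psi(c)\|_{L^1(\Omega)}\le CF^{\frac12}.
\end{equation}

\begin{lem}\label{first}
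We have
\[
\Big|\frac2\eps\int_\Omega f(c)\,dx-\sigma|\Gamma_t|\Big|+\Big|\int_\Omega\mu\,\tH\xi\cdot\nabla c\,dx-\sigma\int_{\Gamma_t}H^2\Big|\le C(F^{\frac12}+F).
\]
\end{lem}
\begin{proof}
Up to errors bounded by $C(|\qe|\sqrt{e_\eps}+\ff)$, both $\xi\cdot\nabla\psi(c)$ and $e_\eps$ equal $\frac2\eps f(c)$, and $\eps\nabla c\otimes\nabla c$ equals $\frac2\eps f(c)\,\xi\otimes\xi$. These errors have integral $O(F^{1/2}+F)$. For fixed smooth $\varphi$, \eqref{L1} gives
\[
\int_\Omega\varphi\,\xi\cdot\nabla\psi(c)\,dx=-\int_\Omega\psi(c)\Div(\varphi\xi)\,dx=\sigma\int_{\Gamma_t}\varphi+O(F^{\frac12}).
\]
For the first term take $\varphi=1$. For the second use $\mu\nabla c=\Div(e_\eps\mathbf I-\eps\nabla c\otimes\nabla c)$ and take $\varphi=(\xi\otimes\xi-\mathbf I):\nabla(\tH\xi)$, which equals $H^2$ on $\Gamma_t$.
\end{proof}

\subsection{The Height Function and the Stretched Variable}

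For $s\in\Sigma$ we define the excess, the potential energy and the height on the normal segment through $s$:
\[
\ee=\eps^2+\int_I\ff\,dr,\qquad\pp=\frac1\eps\int_If(c)\,dr,\qquad h=\frac1\sigma\int_I\psi(\chi)-\psi(c)\,dr\in[-\delta,\delta].
\]
In $\tube$ we put
\[
\rho=\frac{r-h}\eps,\qquad u=c-\theta_0(\rho).
\]
Since $\int_I\zeta\,\partial_r\psi(c)\,dr=-\int_I\zeta'\psi(c)\,dr$ is bounded, \eqref{coerc} and \eqref{L1} imply
\begin{equation}\label{slice}
\begin{gathered}
\pp\le\int_Ie_\eps\,dr\le C(1+\ee),\qquad|h|\le C\ee^{\frac12},\\
|\nabla_sh|+\eps|\nabla_s\pp|\le C\int_Ia(c)|\nabla_\tau c|\,dr\le C(\pp\ee)^{\frac12}\le C(\ee^{\frac12}+\ee).
\end{gathered}
\end{equation}

\begin{lem}\label{good}
There is a constant $\ee_0>0$ such that, for almost every $s$ with $\ee(s)\le\ee_0$, we have $|h|\le\frac\delta4$ and
\[
\int_I\tfrac1\eps u^2+\eps|\partial_ru|^2\,dr\le C\ee.
\]
\end{lem}
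\begin{proof}
By \eqref{coerc}, the function $\tilde c(y)=c(\eps y,s)$ on $I/\eps$ solves $\tilde c'=a(\tilde c)+g$ with $\|g\|_{L^2}^2\le C\ee$. If $\ee_0$ is small, there is $y_0$ with $|\eps y_0|\le\frac\delta2$ and $\tilde c(y_0)=\theta_0(0)$. Otherwise $c$ would stay on one side of $\theta_0(0)$ for $|r|\le\frac\delta2$, contradicting \eqref{L1}. The difference $u_0=\tilde c-\theta_0(\cdot-y_0)$ satisfies
\[
u_0'=\big[a'(\theta_0(\cdot-y_0))+O(|u_0|)\big]u_0+g,\qquad u_0(y_0)=0.
\]
Recall that $a'(1)<0<a'(-1)$. On any interval around $y_0$ on which $|u_0|$ stays below a small fixed constant, variation of constants therefore gives $|u_0|\le Ce^{-\alpha|\cdot|}*|g|\le C\ee^{1/2}$ for some $\alpha>0$. For small $\ee_0$ this holds on all of $I/\eps$ by continuity. Hence $\|u_0\|_{H^1}\le C\ee^{1/2}$.

It remains to replace $y_0$ by $h/\eps$. The normalization of $\theta_0$ gives
\[
\int_\R\psi(\operatorname{sgn}y)-\psi(\theta_0(y-y_0))\,dy=\sigma y_0.
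\]
The part of this integral outside $I/\eps$ is $O(\eps)$, and $|\psi(\tilde c)-\psi(\theta_0(\cdot-y_0))|\le\theta_0'(\cdot-y_0)|u_0|+Cu_0^2$. Thus $|h/\eps-y_0|\le C\ee^{1/2}$, and the claim follows.
\end{proof}

We call $s$ \emph{good} if $\ee(s)\le\ee_0$, and \emph{bad} otherwise. For bad $s$ we will use $1+\ee\le C\ee$ without comment.

\begin{lem}\label{conc}
Let $\eps\le b\le1$ and $F\le b^2$, so that $\int_\Sigma\ee\,ds\le Cb^2$. Then
\begin{gather}
\|u\|_{L^2(\tube)}+\|c-\chi\|_{L^2(\Omega\setminus\tube)}+\|c-\chi\|_{L^1(\Omega)}\le Cb,\label{cerr}\\
\|a(c)-\theta_0'(\rho)\|_{L^2(\tube)}+\|a(c)\|_{L^2(\Omega\setminus\tube)}+\|\eps\xi\cdot\nabla c-a(c)\|_{L^2(\Omega)}\le C\sqrt\eps\,b.\label{aerr}
\end{gather}
Moreover, for fixed Lipschitz $\varphi$ and fixed bounded, exponentially decaying $g\colon\R\to\R$,
\begin{equation}\label{layer}
\frac1\eps\int_{\tube}\varphi\,g(\rho)\,dx=\int_\R g\int_{\Gamma_t}\varphi+O(b).
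\end{equation}
\end{lem}
\begin{proof}
For the first terms in \eqref{cerr} and \eqref{aerr} use Lemma~\ref{good} if $s$ is good, and $|u|\le2$ and \eqref{slice} if $s$ is bad. Outside $\tube$ we have $|c-\chi|^2\le C|\psi(c)-\psi(\chi)|\le C\ff$ and $a(c)^2\le C\eps\ff$. The $L^1$-bound follows from $\int_I|\theta_0(\rho)-\chi|\,dr\le C(|h|+\eps)$. Next, $\eps\xi\cdot\nabla c-a(c)=\sqrt\eps\,\xi\cdot\qe-(1-|\xi|^2)a(c)$. Finally, for every $s$,
\[
\frac1\eps\int_I\varphi J\,g(\rho)\,dr=(\varphi J)|_{r=0}\int_\R g+O(|h|+\eps).\qedhere
\]
\end{proof}

\section{The Approximate Velocity}\label{sec:velocity}

We fix a function $b\in C^1([0,T_0])$ with $\eps\le b\le\delta$ and $0\le b'\le1$. It will later be our bound for the error. The definitions in this section are made for all $t$. The estimates are asserted at those times at which
\begin{equation}\label{boot}
F(t)\le b(t)^2.
\end{equation}

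\subsection{Smoothing of the Height Function}

Let $\Sigma_\ell(s)=\{s'\in\Sigma:|s-s'|<\ell\}$. We may assume $\delta$ so small that for $\ell\le3\delta$ these sets are uniformly bi-Lipschitz to balls of radius $\ell$ in $\R^{d-1}$. Choose $0\le k\in C_0^\infty((-1,1))$ with $k(0)>0$, and set
\[
g_\ell(s)=\int_\Sigma K_\ell(s,s')g(s')\,ds',\qquad K_\ell(s,s')=\frac{k(|s-s'|^2/\ell^2)}{\int_\Sigma k(|s-s''|^2/\ell^2)\,ds''}.
\]
Derivatives of order $j$ of $K_\ell$ with respect to $(\ell,s,s')$ are $O(\ell^{1-d-j})$. We define
\[
N_\ell(s)=\fint_{\Sigma_\ell(s)}\ee^{\frac12}+\ee\,ds',\qquad A(s)=\sup_{b\le\ell\le3\delta}N_\ell(s).
\]
The Hardy-Littlewood maximal operator on $\Sigma$ is denoted by $\mathcal M$.

\begin{lem}\label{moll}
For $0<\ell\le3\delta$ and $1\le i+j\le2$ we have $|h_\ell|\le CN_\ell$ and $|\partial_\ell^i\nabla_s^jh_\ell|\le C\ell^{1-i-j}N_\ell$. Moreover, $N_\ell\le Cb/\ell$ for $\ell\ge b$, and
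\[
\eps\le A\le C,\qquad\|A\|_{L^2(\Sigma)}^2\le C(F+\eps^2)\le Cb^2,\qquad\|h-h_b\|_{L^1(\Sigma)}\le Cb^2.
\]
\end{lem}
\begin{proof}
The derivatives of $K_\ell$ in $(\ell,s)$ have mean zero in $s'$. So the first two bounds follow from Poincar\'e's inequality and \eqref{slice}. Since $d-1\le2$, we have $\fint_{\Sigma_\ell}\ee\le Cb^2/\ell^2$, which gives the bounds for $N_\ell$ and $A$. Consequently $A\le\mathcal M(\ee^{1/2})+C\min\{\mathcal M\ee,1\}$. The first term is estimated by the $L^2$-bound for $\mathcal M$. For the second, the weak $L^1$-bound gives
\[
\int_\Sigma\min\{\mathcal M\ee,1\}^2\,ds=\int_0^12y\,|\{\mathcal M\ee>y\}|\,dy\le C\int_\Sigma\ee\,ds.
\]
Finally, $\|h-h_b\|_{L^1}\le C\int_0^b\|N_\ell\|_{L^1}\,d\ell\le Cb^2$.
\end{proof}

Now we let the scale depend on the point. In $\tube$ we define
\[
y=r-h_b(s),\qquad\ell=\sqrt{b^2+y^2},\qquad\bar h=h_\ell(s),\qquad z=r-\bar h,\qquad\hat c=\theta_0(z/\eps).
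\]

\begin{lem}\label{hbar}
We have $|z|\le C\ell$ and
\[
|\bar h|+|\nabla\bar h|+\ell|\nabla^2\bar h|+|r|\,|\hat c-\chi|\le CA,\qquad\|c-\hat c\|_{L^2(\tube)}\le Cb.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{moll}, $|z-y|\le C_1A(\ell-b)\le C_1A|y|$, so $|z|\le C\ell$. Also $|\nabla\ell|\le C$ and $|\nabla^2\ell|\le C(\ell^{-1}+A/b)$. The chain rule gives $|\bar h|+|\nabla\bar h|\le CN_\ell$ and
\[
\ell|\nabla^2\bar h|\le CN_\ell\big(1+\ell A/b\big)\le CA,
\]
where we used $\ell N_\ell\le Cb$. Next, $|z|\,|\hat c-\operatorname{sgn}z|\le C\eps$, and $\operatorname{sgn}z\ne\chi$ only if $|r|\le|\bar h|$. Hence $|r||\hat c-\chi|\le C(\eps+|\bar h|)\le CA$.

If $C_1A\le\frac12$, the bound for $|z-y|$ and the decay of $\theta_0'$ imply $|\hat c-\theta_0(y/\eps)|\le CA$. Otherwise this is trivial. Since also $\int_I|\theta_0(y/\eps)-\theta_0(\rho)|^2\,dr\le4|h-h_b|$, the last claim follows from Lemma~\ref{moll} and \eqref{cerr}.
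\end{proof}

\subsection{Construction and Viscous Error}

Let $B_\eps$ and $B_0$ vanish at $0$ together with their first derivatives, and let
\[
B_\eps''(z)=\frac1{\nu(\theta_0(z/\eps))},\qquad B_0''(r)=\frac1{\nu(\operatorname{sgn}r)}.
\]
Then $|B_\eps'-B_0'|\le C\eps$. With $U=B_\eps(z)-B_0(r)$ we define
\[
\W=\Div\big(\eta(r)\,U\,(\te\otimes\no-\no\otimes\te)\big),\qquad\V=\ve+\W,\qquad\we=\ve_\eps-\V.
\]
The field $\W$ is solenoidal and supported in $\tube$. Regardless of \eqref{boot}, $h$ is bounded and $\partial_th\in L^2(0,T_0;L^1(\Sigma))$. Thus $\bar h\in H^1(0,T_0;C^2(\bar I\times\Sigma))$ and $\V\in H^1(0,T_0;L^2_\sigma)\cap L^\infty(0,T_0;W^{1,\infty})$. In particular, $\V$ is an admissible test field for \eqref{NSAC1}.

\begin{prop}\label{visc}
Let $\Lambda=\nu(\hat c)^{-1}-\nu(\chi)^{-1}$. Then
\begin{equation}\label{W}
|\W|\le CA,\qquad\nabla\W=\eta\Lambda\,\te\otimes\no+O(A).
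\end{equation}
In particular $|\nabla\V|\le C$ and $\|\W\|_{L^2}+\|\nabla\W\|_{L^1}\le Cb$. Moreover,
\begin{equation}\label{viscerr}
\Big|\int_\Omega2\big(\nu(c)D\V-\nu(\chi)D\ve\big):D\we\,dx\Big|\le Cb\|\we\|_{H^1}.
\end{equation}
\end{prop}
\begin{proof}
We have $\nabla U=B_\eps'(z)(\no-\nabla\bar h)-B_0'(r)\no$. Since $|B_\eps'(z)|\le C\ell$ and $|B_\eps'(z)-B_0'(r)|\le CA$, Lemma~\ref{hbar} gives
\[
|U|+|\nabla U|\le CA,\qquad\nabla^2U=\Lambda\,\no\otimes\no+O(A).
\]
This proves \eqref{W}. Also $\|\Lambda\|_{L^1}\le C\|\hat c-\chi\|_{L^1}\le Cb$ by Lemma~\ref{hbar} and \eqref{cerr}.

Outside $\tube$ the integral in \eqref{viscerr} is controlled by \eqref{cerr}. Inside we use the identity $\nu(\hat c)\Lambda=-(\nu(\hat c)-\nu(\chi))/\nu(\chi)$, which cancels the shear part of \eqref{Dv}. Together with $|r||\hat c-\chi|\le CA$ this gives
\[
2\nu(c)D\V-2\nu(\chi)D\ve=\eta\big(\nu(\hat c)-\nu(\chi)\big)(\mathbf Q+2\kappa_0\mathbf I)+O(A+|c-\hat c|).
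\]
The remainder is $O(b)$ in $L^2$, and the multiple of $\mathbf I$ does not contribute because $\Div\we=0$. The Lipschitz function $U_1=\int_0^z\nu(\theta_0(z'/\eps))\,dz'-\nu(\chi)r$ satisfies
\[
|U_1|\le CA,\qquad\nabla U_1=\big(\nu(\hat c)-\nu(\chi)\big)\no+O(A).
\]
The rows $\Y_i$ of $\eta\mathbf Q$ are orthogonal to $\no$. Therefore
\[
\big(\nu(\hat c)-\nu(\chi)\big)\Y_i=\Div\big(U_1(\Y_i\otimes\no-\no\otimes\Y_i)\big)+O(A).
\]
The divergence on the right is solenoidal with compact support, hence orthogonal to $\nabla w_i$ in $L^2$. This proves \eqref{viscerr}.
\end{proof}

\subsection{The Time Derivative}

\begin{prop}\label{time}
We have
\[
\int_\Omega|\dot\W||\we|\,dx\le C\big(b+\|\we\|_{H^1}+\sqrt m\,\|\mu\|_*\big)\|\we\|_{L^2}^{\frac12}\|\we\|_{H^1}^{\frac12}.
\]
\end{prop}
\begin{proof}
Let
\[
A_1(s)=A(s)+\sup_{b\le l\le3\delta}\Big(|(\partial_th)_l|+l\,|\partial_l(\partial_th)_l|+l\,|\nabla_s(\partial_th)_l|\Big).
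\]
By \eqref{trace} it suffices to show
\begin{equation}\label{A1}
|\dot\W|\le CA_1,\qquad\|A_1\|_{L^{4/3}(\Sigma)}\le C\big(b+\|\we\|_{H^1}+\sqrt m\,\|\mu\|_*\big).
\end{equation}

\emph{Step 1: The pointwise bound.} Let $\partial_t^\circ$ be the time derivative at fixed $(r,s)$, and let $\partial$ stand for $\partial_r$ or $\nabla_s$. Lemma~\ref{moll} and $|b'|\le1$ give $|\partial_t^\circ y|+b|\partial\partial_t^\circ y|\le CA_1$. Hence
\[
|\partial_t^\circ\ell|\le C(1+A_1),\qquad|\partial\partial_t^\circ\ell|\le C\Big(\frac{1+A_1}\ell+\frac{A_1}b\Big).
\]
From $\partial_t^\circ\bar h=(\partial_th)_\ell+\partial_\ell h_\ell\,\partial_t^\circ\ell$ we obtain
\[
|\partial_t^\circ\bar h|+\ell|\partial\partial_t^\circ\bar h|\le C\Big(A_1+N_\ell(1+A_1)+\frac{\ell N_\ell}bA_1\Big)\le CA_1.
\]
The dot derivative equals $\partial_t^\circ+(\ve-\partial_tX)\cdot\nabla$. So Lemma~\ref{hbar} yields $|\dot{\bar h}|+\ell|(\nabla\bar h)^{\textstyle\cdot}|\le CA_1$. Differentiating the formulas for $U$ and $\nabla U$, we find
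\[
\dot U=O(A_1),\qquad(\nabla U)^{\textstyle\cdot}=\Lambda\dot r\,\no+O(A_1).
\]
By \eqref{rdot}, $|\Lambda\dot r|\le C|r||\hat c-\chi|\le CA$. Since $\W$ is linear in $(U,\nabla U)$ with smooth coefficients, the first part of \eqref{A1} follows.

\emph{Step 2: The integral bound.} By \eqref{NSAC3}, $\sigma\partial_th=g_1+g_2+g_3$ with
\[
g_1=\int_I(\V-\partial_tX)\cdot\nabla\psi(c)\,dr,\qquad g_2=\int_I\we\cdot\nabla\psi(c)\,dr,\qquad g_3=\frac m\eps\int_Ia(c)\mu\,dr.
\]
Fix $s$ and $l\ge b$. Let $\tilde K$ be one of $K_l(s,\cdot)$, $l\partial_lK_l(s,\cdot)$ and the components of $l\nabla_sK_l(s,\cdot)$.

We have $(\V-\partial_tX)\cdot\no=\dot r+\W\cdot\no=O(|r|+A)$. Thus \eqref{coerc}, \eqref{slice} and $A\le C$ give $|g_1|\le C(\ee^{1/2}+\ee+A)$. Hence $|\int_\Sigma\tilde Kg_1|\le C(A+\mathcal MA)(s)$, which is $O(b)$ in $L^2(\Sigma)$.

For $g_2$ we write
\[
\int_\Sigma\tilde Kg_2\,ds'=\int_{\tube\setminus\Gamma_t}\frac{\tilde K}J\,\we\cdot\nabla\big(\psi(c)-\psi(\chi)\big)\,dx
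\]
and integrate by parts on both sides of $\Gamma_t$, using $\Div\we=0$. The boundary terms at $r=0,\pm\delta$ are bounded by $C\fint_{\Sigma_l}w^*$. By \eqref{L1}, the volume term is bounded by $Cl^{-1}\fint_{\Sigma_l}w^*\ee^{1/2}$. Hence $|\int_\Sigma\tilde Kg_2|\le C\mathcal M\big(w^*(1+\ee^{1/2}/b)\big)(s)$. By H\"older's inequality and \eqref{trace}, this is $O(\|\we\|_{H^1})$ in $L^{4/3}(\Sigma)$.

Finally, let $\mathfrak d=\frac m\eps\int_I\mu^2\,dr$. Then $|g_3|\le C(m(1+\ee)\mathfrak d)^{1/2}$. Since $\fint_{\Sigma_l}\ee\le C$, we get $|\int_\Sigma\tilde Kg_3|\le C(m\,\mathcal M\mathfrak d(s))^{1/2}$. The weak $L^1$-bound for $\mathcal M$ implies $\|(\mathcal M\mathfrak d)^{1/2}\|_{L^{4/3}}\le C\|\mathfrak d\|_{L^1}^{1/2}\le C\|\mu\|_*$. This proves \eqref{A1}.
\end{proof}

\section{The Chemical Potential}\label{sec:mu}

\subsection{The Stretching Term}

Let $\Phi(\rho)=\rho\,\theta_0'(\rho)$ and $\gamma=\int_\R\Phi^2\,d\rho$. Then
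\begin{equation}\label{Phi}
-\Phi''+f''(\theta_0)\Phi=-2\theta_0'',\qquad\int_\R\theta_0'\Phi\,d\rho=0.
\end{equation}
By \eqref{slice} there is a constant $\pp_0$ with $\pp\le\pp_0$ for all good $s$. In $\tube$ we define
\[
\phi=\omega\,\Phi(\rho),\qquad\omega=\min\{1,(\pp_0+1-\pp)_+\}.
\]

\begin{lem}\label{stretch}
We have
\[
\Big|\int_\Omega\kappa\,\frac{a(c)}{\sqrt\eps}\,\qe\cdot\xi\,dx-\int_\Omega\mu\,\kappa\phi\,dx\Big|\le C(F+\eps^2).
\]
\end{lem}
\begin{proof}
Since $\kappa\phi\in H_0^1(\Omega)$, the difference equals $\int_\Sigma(T_1-T_2-T_3)\,ds$, where
\begin{gather*}
T_1=\int_I\kappa\,\frac{a(c)}{\sqrt\eps}\,\qe\cdot\xi\,J\,dr,\qquad T_2=\int_I\Big(\eps\,\partial_rc\,\partial_r(\kappa\phi)+\frac{f'(c)}\eps\kappa\phi\Big)J\,dr,\\
T_3=\int_I\eps\nabla_\tau c\cdot\nabla_\tau(\kappa\phi)\,J\,dr.
\end{gather*}
Where $\omega\neq0$ we have $\pp\le\pp_0+1$. So \eqref{slice} and $\eps\le\ee^{1/2}$ give
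\[
|\nabla_\tau(\kappa\phi)|\le C\eps^{-1}\ee^{\frac12}\big(|\Phi(\rho)|+|\Phi'(\rho)|\big).
\]
Hence $|T_3|\le C\ee$ by \eqref{coerc}. For bad $s$, the Cauchy-Schwarz inequality and \eqref{slice} give $|T_1|+|T_2|\le C(1+\ee)\le C\ee$.

Now let $s$ be good. Then $\omega=1$ and $|h|\le\frac\delta4$. We use $\rho$ as variable of integration and denote $\partial_\rho$ by a prime. In this variable $\|u\|_{H^1}^2\le C\ee$, and $J=J_h+O(\eps|\rho|)$ with $J_h=J|_{r=h}$. Boundary terms and the effect of the cutoff $\eta$ in $T_2$ are exponentially small, hence $O(\ee)$.

Replacing $\zeta$ and $\eta$ by $1$ in $T_1$ costs at most $C\int_Ir^2e_\eps\,dr\le C\ee$. Moreover,
\[
a(c)\big(c'-a(c)\big)=\theta_0'u'-\theta_0''u+O(u^2+u'^2).
\]
Since $\eps\|u\|_{H^1}\le C\ee$, integration by parts gives $T_1=-2\kappa_0J_h\int\theta_0''u\,d\rho+O(\ee)$. On the other hand, using $f'(\theta_0)=\theta_0''$,
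\[
T_2=\kappa_0\int(\theta_0'\Phi)'J\,d\rho+\kappa_0J_h\int u'\Phi'+f''(\theta_0)u\Phi\,d\rho+O(\ee).
\]
Up to boundary terms, the first integral equals $-\eps\int\theta_0'\Phi\,\partial_rJ\,d\rho$, which is $O(\eps^2)$ by \eqref{Phi}. The second equals $-2\int\theta_0''u\,d\rho$, again by \eqref{Phi}. Thus $|T_1-T_2|\le C\ee$.
\end{proof}

\subsection{A Nonlinear Function of the Order Parameter}

We also need a substitute for $\phi$ that is a pointwise function of $c$. Define
\[
G(y)=\int_{-1}^ya(y')\,\theta_0^{-1}(y')\,dy',\qquad y\in[-1,1].
\]
Then $G\in C^1([-1,1])$ and $G'(\theta_0)=\Phi$. By \eqref{Phi} and integration by parts,
\[
G(\pm1)=G'(\pm1)=0,\qquad\int_\R G(\theta_0)\,d\rho=-\gamma.
\]

\begin{lem}\label{G}
Let $L\ge2$ and assume \eqref{boot}. Then
\begin{equation}\label{Gprime}
\|G'(c)-\Phi(\rho)\|_{L^2(\tube)}\le C\sqrt\eps\,Lb,\qquad\Big\|\frac{G'(c)-\Phi(\rho)}{1+|\rho|}\Big\|_{L^2(\tube)}\le C\sqrt\eps\,b.
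\end{equation}
Moreover, for fixed Lipschitz $\varphi$,
\begin{equation}\label{Gint}
\frac1\eps\int_I|G(c)|\,dr\le C(1+L\ee),\qquad\Big|\frac1\eps\int_{\tube}\varphi\,G(c)\,dx+\gamma\int_{\Gamma_t}\varphi\Big|\le C(b+Lb^2).
\end{equation}
\end{lem}
\begin{proof}
The functions $1+|\theta_0^{-1}(y)|$ and $1+|\log(1-y^2)|$ are comparable, and they bound $G''=1+a'\theta_0^{-1}$ up to a constant. So $G'$ has the modulus of continuity $C\tau\log(4/\tau)$. Distinguishing $\tau\ge\eps^4$ and $\tau<\eps^4$, we get
\begin{equation}\label{G1}
|G'(y)-G'(y')|\le C(L|y-y'|+\eps^3),\qquad|G'|\le C(La+\eps^3),\qquad|G|\le C(Lf+\eps^3).
\end{equation}
By concavity, $1-(\theta_0+\tau u)^2\ge(1-\tau)(1-\theta_0^2)$ for $\tau\in[0,1]$. Integrating $G''$ along this segment gives
\[
|G'(c)-\Phi(\rho)|\le C(1+|\rho|)|u|.
\]
For good $s$, the contributions to \eqref{Gprime} are now controlled by Lemma~\ref{good}. For bad $s$, use \eqref{G1} and \eqref{slice} in the first norm and the boundedness of $G'$ in the second.

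By \eqref{G1}, $|G(c)-G(\theta_0(\rho))|\le|\Phi(\rho)||u|+C(Lu^2+\eps^3)$. We use this for good $s$, and the bound for $|G|$ for bad $s$. In both cases
\[
\frac1\eps\int_I|G(c)-G(\theta_0(\rho))|\,dr\le C(\ee^{\frac12}+L\ee).
\]
Together with \eqref{layer} this proves \eqref{Gint}.
\end{proof}

\subsection{The Lower Bound for the Dissipation}

We define
\[
\mu_1=\tH a(c)-\frac\eps m\kappa\phi,\qquad\mathcal D=\|\mu-\mu_1\|_*^2,\qquad\mathcal C(t)=\frac1\eps\int_\Omega\kappa\,G(c)\,dx+\gamma\int_{\Gamma_t}\kappa.
\]
The function $\mathcal C$ is absolutely continuous.

\begin{prop}\label{diss}
Assume \eqref{boot} and $m+\lambda\le b$. Then
\begin{equation}\label{diss1}
m\|\mu\|_*^2\le2\mathcal D+Cb^2,\qquad(\mu,\mu-\mu_1)_*\ge\tfrac12\mathcal D-Cb^2-C\lambda.
\end{equation}
Assume in addition that
\begin{equation}\label{cond}
L\ge2,\qquad\lambda L^2\le1,\qquad\text{and, if }d=3,\quad\lambda Lb^{\frac23}\le\eps^{\frac16}.
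\end{equation}
Then
\begin{equation}\label{diss2}
(\mu,\mu-\mu_1)_*\ge\tfrac12\mathcal D+\lambda\,\mathcal C'-Cb^2-Cb\|\we\|_{H^1}.
\end{equation}
\end{prop}
\begin{proof}
For every $\tilde\mu\in L^2(\Omega)$,
\begin{equation}\label{dual}
(\mu,\mu-\mu_1)_*=\tfrac12\mathcal D+\tfrac12\|\mu\|_*^2-\tfrac12\|\mu_1\|_*^2\ge\tfrac12\mathcal D+(\mu,\tilde\mu)_*-\tfrac12\|\tilde\mu\|_*^2-\tfrac12\|\mu_1\|_*^2.
\end{equation}
We will take $\tilde\mu$ to be
\[
\mu_2=\eps\tH\,\xi\cdot\nabla c\qquad\text{or}\qquad\mu_3=\mu_2-\frac\eps m\kappa\,G'(c).
\]
Put $\mathcal D_H=m\sigma\int_{\Gamma_t}H^2$ and $\mathcal D_\kappa=\lambda\gamma\int_{\Gamma_t}\kappa^2$.

\emph{Step 1: The norms.} Let $\mu_0=\tH\theta_0'(\rho)-\frac\eps m\kappa\Phi(\rho)$ in $\tube$ and $\mu_0=0$ elsewhere. By \eqref{layer} and \eqref{Phi},
\[
\|\mu_0\|_*^2=\mathcal D_H+\mathcal D_\kappa+O(b^2),\qquad\|(1+|\rho|)\mu_0\|_*^2\le C(m+\lambda)\le Cb.
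\]
Since $\phi=\Phi(\rho)$ for good $s$, we have $\|\phi-\Phi(\rho)\|_{L^2(\tube)}^2\le C\eps b^2$. With \eqref{aerr} this gives $\|\mu_1-\mu_0\|_*^2\le C(m+\lambda)b^2\le Cb^3$. The same argument with $\kappa$ replaced by $0$ applies to $\mu_2$. Expanding the squares, we get
\[
\|\mu_1\|_*^2\le\mathcal D_H+\mathcal D_\kappa+Cb^2,\qquad\|\mu_2\|_*^2\le\mathcal D_H+Cb^2.
\]
In particular $m\|\mu_1\|_*^2\le Cb^2$, which gives the first part of \eqref{diss1}. By Lemma~\ref{first},
\begin{equation}\label{mu2}
(\mu,\mu_2)_*\ge\mathcal D_H-Cb^2.
\end{equation}
So the second part follows from \eqref{dual} with $\tilde\mu=\mu_2$.

From now on assume \eqref{cond}. By \eqref{aerr} and \eqref{Gprime},
\[
\|\mu_3-\mu_0\|_*^2\le C(m+\lambda L^2)b^2\le Cb^2,\qquad\frac m\eps\int_{\tube}\frac{|\mu_3-\mu_0|^2}{(1+|\rho|)^2}\,dx\le Cb^3.
\]
The weighted bounds give $|(\mu_0,\mu_3-\mu_0)_*|\le Cb^2$. Thus $\|\mu_3\|_*^2\le\mathcal D_H+\mathcal D_\kappa+Cb^2$. In view of \eqref{dual} and \eqref{mu2}, it remains to prove
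\begin{equation}\label{goal}
-\int_\Omega\kappa\,G'(c)\mu\,dx\ge\mathcal D_\kappa+\lambda\,\mathcal C'-Cb^2-Cb\|\we\|_{H^1}.
\end{equation}

\emph{Step 2: The evolution of $\mathcal C$.} Since $\Div_{\Gamma_t}\ve=-\kappa$, we have $\frac d{dt}\int_{\Gamma_t}\kappa=\int_{\Gamma_t}(\dot\kappa-\kappa^2)$. Using \eqref{NSAC3} and $\Div\ve_\eps=0$, we obtain
\[
-\int_\Omega\kappa\,G'(c)\mu\,dx=\lambda\,\mathcal C'+\mathcal D_\kappa-\lambda\Big(\frac1\eps\int_\Omega\dot\kappa\,G(c)\,dx+\gamma\int_{\Gamma_t}\dot\kappa\Big)-\frac\lambda\eps\int_\Omega G(c)(\W+\we)\cdot\nabla\kappa\,dx.
\]
By \eqref{Gint}, the term in parentheses contributes at most $C\lambda(b+Lb^2)\le Cb^2$. The term with $\W$ is at most $C\lambda\int_\Sigma A(1+L\ee)\,ds\le Cb^2$. The good segments contribute to the term with $\we$ at most
\[
C\lambda\int_\Sigma w^*(1+L\ee^{\frac12})\,ds\le Cb\|\we\|_{H^1}.
\]
Let $g=\eps^{-1}|G(c)|$ on the bad segments and $g=0$ elsewhere. Then $\|g\|_{L^1}\le CLb^2$ and $\|g\|_{L^\infty}\le C/\eps$. For $p\ge2$, H\"older's inequality gives
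\[
\lambda\int_\Omega g|\we|\,dx\le C\lambda(Lb^2)^{1-\frac1p}\eps^{-\frac1p}\|\we\|_{L^p}.
\]
If $d=3$, we take $p=6$, and \eqref{cond} bounds this by $Cb\|\we\|_{H^1}$. If $d=2$, we take $p=L$. Then $(Lb^2\eps)^{-1/p}\le\eps^{-3/L}=e^3$ and $\|\we\|_{L^p}\le Cp\|\we\|_{H^1}$. So the bound is $C\lambda L^2b^2\|\we\|_{H^1}\le Cb\|\we\|_{H^1}$. This proves \eqref{goal}.
\end{proof}

\section{Sharp Interface Limit}\label{sec:limit}

\subsection{The Relative Energy Inequality}

Let $E=\frac12\|\we\|_{L^2}^2+F$ and $Z=\partial_t\vartheta+\V\cdot\xi$. The next computation is a variant of those in \cite{FLS,HenselLiu,AFiM}. It does not use \eqref{boot}.

\begin{lem}\label{REI}
For all $t\in[0,T_0]$ we have $E(t)\le E(0)+\int_0^t\mathcal R\,dt'$, where $\mathcal R\in L^1(0,T_0)$ is given by
\begin{align*}
\mathcal R={}&-\int_\Omega2\nu(c)|D\we|^2\,dx-\big(\mu,\mu-\tH a(c)\big)_*-\int_\Omega2\big(\nu(c)D\V-\nu(\chi)D\ve\big):D\we\,dx\\
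&-\int_\Omega\we\cdot\big(\dot\W+(\we+\W)\cdot\nabla\V\big)\,dx+\int_\Omega\big(\psi(\chi)-\psi(c)\big)\big(Z+\we\cdot\nabla\tH\big)\,dx\\
&-\int_\Omega\qe\cdot D\V\qe+\frac{f(c)}\eps(\partial_t+\V\cdot\nabla)|\xi|^2+\frac{a(c)}{\sqrt\eps}\,\qe\cdot\nabla Z\,dx.
\end{align*}
\end{lem}
\begin{proof}
All relations are understood after integration over $(0,t)$, and all integrals are over $\Omega$. From \eqref{energy} and \eqref{NSAC1} tested with $\V$ we get
\begin{align*}
\frac d{dt}\int\tfrac12|\we|^2+e_\eps\le{}&-\int2\nu(c)D\ve_\eps:D\we-\|\mu\|_*^2\\
&-\int\we\cdot(\partial_t\V+\ve_\eps\cdot\nabla\V)-\int\eps\nabla c\cdot D\V\nabla c.
\end{align*}
The field $\Div(\V\otimes\xi-\xi\otimes\V)=\V\Delta\vartheta+\xi\cdot\nabla\V-\V\cdot\nabla\xi$ is orthogonal to $\nabla\psi(c)$ in $L^2$. Also $\partial_t\xi+\V\cdot\nabla\xi-\xi\cdot\nabla\V=\nabla Z-2D\V\xi$. Hence \eqref{NSAC3} gives
\[
\frac d{dt}\int\psi(c)\Delta\vartheta=\int\nabla\psi(c)\cdot(2D\V\xi-\nabla Z)+\int\psi(c)\,\we\cdot\nabla\Delta\vartheta-\big(\mu,a(c)\Delta\vartheta\big)_*.
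\]
Since $\vartheta=0$ on $\Gamma_t$, it also gives
\[
\frac d{dt}\int\big(\psi(\chi)-\psi(c)\big)\vartheta=\int\big(\psi(\chi)-\psi(c)\big)(Z+\we\cdot\nabla\vartheta)+\big(\mu,a(c)\vartheta\big)_*.
\]
We add these three relations and use \eqref{limweak} with $\bphi=\we$. This produces the first two lines of $\mathcal R$, together with the integral of
\[
-\eps\nabla c\cdot D\V\nabla c+\nabla\psi(c)\cdot(2D\V\xi-\nabla Z)=-\qe\cdot D\V\qe+\frac{2f(c)}\eps\,\xi\cdot(D\V\xi-\nabla Z)-\frac{a(c)}{\sqrt\eps}\qe\cdot\nabla Z.
\]
Finally, $\xi\cdot(\nabla Z-D\V\xi)=\frac12(\partial_t+\V\cdot\nabla)|\xi|^2$.
\end{proof}

\begin{prop}\label{R}
There are constants $\nu_0,C>0$, independent of the function $b$, with the following property. At almost every time with $E\le b^2$ and $m+\lambda\le b$,
\[
\mathcal R+\nu_0\|\we\|_{H^1}^2\le Cb^2+C\lambda.
\]
If \eqref{cond} holds as well, then the right-hand side can be replaced by $Cb^2-\lambda\,\mathcal C'$.
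\end{prop}
\begin{proof}
The functions $Z=\dot\vartheta+\W\cdot\xi$ and $\nabla\tH$ vanish outside $\tube$. By \eqref{rdot}, \eqref{W} and $\te\cdot\xi=0$,
\[
|Z|+|\nabla Z-\kappa\xi|\le C(|r|+A),\qquad\big|(\partial_t+\V\cdot\nabla)|\xi|^2\big|=2|\zeta'(r)Z|\le C(r^2+A^2).
\]
By \eqref{coerc}, \eqref{slice} and $A\le C$,
\[
\int_{\tube}(r^2+A^2)e_\eps\,dx\le C\int_\Sigma\ee+A^2\,ds\le Cb^2.
\]
Together with $|\nabla\V|\le C$ and Lemma~\ref{stretch}, this shows that the last line of $\mathcal R$ equals $-\int_\Omega\mu\kappa\phi\,dx+O(b^2)$. By \eqref{L1}, the integral containing $\psi(\chi)-\psi(c)$ is at most
\[
CF+C\int_\Sigma\ee^{\frac12}(A+w^*)\,ds\le Cb^2+Cb\|\we\|_{H^1}.
\]
We estimate the remaining terms by Korn's inequality, Propositions~\ref{visc} and \ref{time}, and the first part of \eqref{diss1}. For some $\nu_0>0$ the result is
\[
\mathcal R\le-2\nu_0\|\we\|_{H^1}^2-(\mu,\mu-\mu_1)_*+Cb^2+Cb\|\we\|_{H^1}+C\big(b+\|\we\|_{H^1}+\mathcal D^{\frac12}\big)b^{\frac12}\|\we\|_{H^1}^{\frac12}.
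\]
Now insert \eqref{diss1} or \eqref{diss2} and apply Young's inequality.
\end{proof}

\subsection{Proof of the Upper Bounds in Theorem~\ref{main}}

Let $\varrho=\sqrt{E_0}+m+\sqrt\lambda$ in case (a), and $\varrho=\sqrt{E_0}+m+\lambda$ in case (b). We have to show $\Err\le C\varrho$. By \eqref{energy} we always have $\Err\le C(1+\sqrt{E_0})$. So we may assume $\varrho\le\varrho_0$ for a small constant $\varrho_0\le1$, which in case (b) may depend on $R$. Then $2\eps\le m+\lambda\le\varrho$. In particular $L$ is large if $\varrho_0$ is small. We choose
\[
b(t)=K\varrho\exp(Kt).
\]
Here $K\ge1$ will be fixed first, and $\varrho_0$ afterwards, so small that $b\le\delta$ and $b'\le1$ on $[0,T_0]$.

In case (a) we have $\lambda\le b^2$. In case (b) we check \eqref{cond}. The assumption on $m$ means $\lambda L^2\le\eps^{2-\beta_d}\le1$, which suffices if $d=2$. Let $d=3$. If $\lambda\le\eps$, then $\lambda Lb^{2/3}\le\eps L\le\eps^{1/6}$. If $\lambda>\eps$, then $m<\lambda$, and for small $\varrho_0$
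\[
b\le2K\exp(KT_0)(1+\sqrt R)\,\lambda\le\lambda L^2\le\eps^{\frac1{10}}.
\]
Hence $\lambda Lb^{2/3}\le\eps^{\frac1{10}+\frac1{15}}=\eps^{\frac16}$.

Since $F(0)\le b(0)^2$, Lemma~\ref{moll} and \eqref{W} give $\|\W(0)\|_{L^2}^2\le C(F(0)+\eps^2)$. Therefore $E(0)\le C\varrho^2$, with $C$ independent of $K$. Consider the continuous function
\[
Y(t)=E(0)+\int_0^t\mathcal R+\nu_0\|\we\|_{H^1}^2\,dt'.
\]
By Lemma~\ref{REI}, $E(t)+\nu_0\int_0^t\|\we\|_{H^1}^2\,dt'\le Y(t)$. For large $K$ we have $Y(0)<b(0)^2$. Let $T\le T_0$ be maximal such that $Y\le b^2$ on $[0,T]$. Then Proposition~\ref{R} applies on $[0,T]$. In case (b), \eqref{Gint} also gives
\[
\lambda|\mathcal C|\le C(\lambda b+\lambda Lb^2)\le C(K^{-1}+L^{-1})b^2\qquad\text{on }[0,T].
\]
In both cases we obtain
\[
Y(T)\le C\varrho^2+C\int_0^Tb^2\,dt+C(K^{-1}+L^{-1})b(T)^2\le C(K^{-1}+L^{-1})\,b(T)^2,
\]
where $C$ does not depend on $K$. For $K$ large and $\varrho_0$ small this is at most $\frac12b(T)^2$. Hence $T=T_0$, and
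\[
\sup_{[0,T_0]}E+\nu_0\int_0^{T_0}\|\we\|_{H^1}^2\,dt\le2b(T_0)^2.
\]
Since $\ve_\eps-\ve=\we+\W$, Proposition~\ref{visc} and \eqref{cerr} give $\Err\le Cb(T_0)$. This proves (a) and (b).\qed

\subsection{Proof of the Lower Bound in Theorem~\ref{main}}

Let $\varkappa$ be the left-hand side in (c), and let $\varkappa_t=\|(\ve_\eps-\ve,c-\chi)(t)\|_{L^1(\Omega)}$. We may assume $\varkappa\le1$. Then $\int_\Omega e_\eps\,dx\le C$ by \eqref{energy}.

\emph{Step 1: A small error forces a small dissipation.} We compare \eqref{energy} with the identity
\[
\mathcal E(t)+\int_0^t\!\int_\Omega2\nu(\chi)|D\ve|^2\,dx\,dt'=\mathcal E(0),
\]
which follows from \eqref{limweak} with $\bphi=\ve$. We have $\frac12|\ve_\eps|^2\ge\frac12|\ve|^2+\ve\cdot(\ve_\eps-\ve)$ and
\[
\int_\Omega e_\eps\,dx=F+\sigma|\Gamma_t|-\int_\Omega\big(\psi(\chi)-\psi(c)\big)\tH\,dx.
\]
Hence $\mathcal E_\eps(t)\ge\mathcal E(t)+F(t)-C\varkappa_t$. With $\mathbf S=2\nu(\chi)D\ve$ we also have
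\[
2\nu(c)|D\ve_\eps|^2\ge2\mathbf S:D\ve_\eps-\frac{|\mathbf S|^2}{2\nu(c)}\ge2\nu(\chi)|D\ve|^2+2\mathbf S:D(\ve_\eps-\ve)-C|c-\chi|.
\]
By \eqref{limweak}, the integral of $\mathbf S:D(\ve_\eps-\ve)$ is $O(\varkappa_t)$. Altogether, $F(t)+\int_0^t\|\mu\|_*^2\,dt'\le C(\varkappa+\varkappa_t)$. Integration in time gives
\begin{equation}\label{small}
\int_0^{T_0}F+(T_0-t)\|\mu\|_*^2\,dt\le C\varkappa.
\end{equation}

\emph{Step 2: The dissipation cannot be small.} Since the area is not constant, we can fix $0\le\varphi\in C_0^\infty((0,T_0))$ with $\int\varphi'|\Gamma_t|\,dt\ne0$. By \eqref{small}, both $\int\varphi\|\mu\|_*\,dt$ and $\int(F^{1/2}+F)\,dt$ are $O(\sqrt\varkappa)$. The Cauchy-Schwarz inequality and \eqref{NSAC3} give
\[
\Big|\int_\Omega\mu\,\tH\xi\cdot\nabla c\,dx\Big|\le\frac{C\|\mu\|_*}{\sqrt m},\qquad\Big|\frac d{dt}\int_\Omega\frac{f(c)}\eps\,dx\Big|=\frac m{\eps^2}\Big|\int_\Omega f'(c)\mu\,dx\Big|\le\frac{C\|\mu\|_*}{\sqrt\lambda}.
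\]
We test with $\varphi$ and apply Lemma~\ref{first}. This yields
\[
\int_0^{T_0}\varphi\int_{\Gamma_t}H^2\,dt\le C\sqrt\varkappa\,\big(1+m^{-\frac12}\big),\qquad\Big|\int_0^{T_0}\varphi'|\Gamma_t|\,dt\Big|\le C\sqrt\varkappa\,\big(1+\lambda^{-\frac12}\big).
\]
Both left-hand sides are positive constants, the first because a closed hypersurface in $\R^d$ is not minimal. Hence $C\varkappa\ge\min\{1,m\}$ and $C\varkappa\ge\min\{1,\lambda\}$. This proves (c).\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For the data \eqref{data} we have $\ff=0$ outside $\Gamma_0(\delta)$. Inside, $\ff\le C(r^2/\eps+|r|)e^{-\alpha|r|/\eps}$ for some $\alpha>0$. Hence $E_0\le C\eps^2\le C(m+\lambda)^2$. Up to exponentially small terms,
\[
\mathcal E_\eps(0)-\mathcal E(0)=\int_\Sigma\int_{I/\eps}\theta_0'(\rho)^2\big(J(\eps\rho,s,0)-J(0,s,0)\big)\,d\rho\,ds.
\]
This is $O(\eps^2)$ by the normalization of $\theta_0$. Since $\eps\le\min\{1,m+\lambda\}$, the energy term in (c) can be absorbed for small $\eps$. Now (i) follows from (a) and (c), and (ii) follows from (b) and (c).
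\end{proof}

\end{document}
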